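\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ini}{in}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\aS}{{\sf S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
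\numberwithin{equation}{section}

\title[Symplectic algebras of symmetric tensors]{A splitting theorem for symplectic algebras of symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective manifold and let $\cZ_X$ be the spectrum of its algebra of symmetric tensors $S(X)$. Assuming that $T^*X\to\cZ_X$ is birational, Fu and Liu proved that $\cZ_X$ is a symplectic variety exactly when $\bP T_X$ is of Fano type. We remove this assumption: $\cZ_X$ is symplectic for the Schouten--Nijenhuis bracket if and only if a finite \'etale cover of $X$ is a product $F\times B$, where $\bP T_F$ is of Fano type and $S(B)=\bC$. More generally, every Poisson morphism from $T^*X$ to an affine symplectic variety splits off such a factor $F$. It follows that $S(X)$ always contains a largest graded symplectic subalgebra. We also show that only countably many manifolds $F$ occur.
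\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regular functions on the cotangent bundle of a projective manifold form a graded Poisson algebra. B.~Fu and J.~Liu \cite{FL} studied its spectrum as a source of symplectic singularities, and they determined when it is one for manifolds with big tangent bundle. In this paper we settle the question for all projective manifolds.

\subsection{Motivation and question}

Following Beauville \cite{Bea}, a \emph{symplectic variety} is a normal variety $Z$ with a symplectic form $\omega_Z$ on $Z_{\reg}$ whose pull-back to a resolution of $Z$ has no poles. The form defines a Poisson bracket on $\cO_Z$. For a projective manifold $X$, put
\[
S(X)=\bigoplus_{p\geq 0}H^0(X,\aS^pT_X)=\cO(T^*X),\qquad \cZ_X=\Spec S(X),
\]
and let $\varphi_X\colon T^*X\to\cZ_X$ be the affinization. The canonical symplectic form of $T^*X$ gives the Schouten--Nijenhuis bracket on $S(X)$. We say that $\cZ_X$ \emph{is symplectic} if $S(X)$ is finitely generated and this bracket comes from a structure of symplectic variety on $\cZ_X$. We use the same word for Poisson subalgebras of $S(X)$. The main theorem of \cite{FL} reads as follows.

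\begin{thm}[{\cite[Theorem 1.3]{FL}}]\label{t.FL}
The morphism $\varphi_X$ is birational if and only if $T_X$ is big. Moreover, $\bP T_X$ is of Fano type if and only if $\varphi_X$ is birational and $\cZ_X$ is symplectic. In that case $X$ is of Fano type.
\end{thm}

Examples include rational homogeneous spaces, toric manifolds and the quintic del Pezzo threefold \cite{FL}, as well as smooth projective equivariant compactifications of reductive groups \cite{Kon}. There are quasi-affine analogues in \cite{FL2}. All these results concern birational affinizations.

Bigness of $T_X$ is rare, however, and $S(X)$ is often non-trivial without it \cite{BL}. The minimal model program on $\bP T_X$ used in \cite{FL} is then unavailable, and there is no evident relation between the fibres of $\varphi_X$ and the geometry of $X$.

\begin{question}\label{q.main}
Let $X$ be an arbitrary projective manifold.
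\begin{enumerate}
\item When is $\cZ_X$ symplectic?
\item When does $T^*X$ admit a non-constant Poisson morphism to an affine symplectic variety?
\end{enumerate}
\end{question}

\subsection{Main results}

We regard a point as a symplectic variety, and we agree that $\bP T_F$ is of Fano type when $F$ is a point. Our first theorem answers Question \ref{q.main}(1).

\begin{thm}\label{t.main}
For a projective manifold $X$, the following are equivalent.
\begin{enumerate}
\item The scheme $\cZ_X$ is symplectic.
\item The algebra $S(X)$ is finitely generated, its bracket is non-degenerate on the smooth locus of $\cZ_X$, and $\cZ_X$ is log canonical.
\item There is a finite \'etale cover $F\times B\to X$ such that $\bP T_F$ is of Fano type and $S(B)=\bC$.
\end{enumerate}
In this case the cover can be chosen Galois, with group $\Gamma$ acting diagonally, and then $\cZ_X\cong\cZ_F/\Gamma$.
\end{thm}

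The symplectic varieties of Theorem \ref{t.FL} are those for which $B$ is a point. Every pair $(F,\Gamma)$, with $\bP T_F$ of Fano type and $\Gamma\subset\Aut F$ finite, occurs for some $X$ (Example \ref{e.all}).

The main implication is $(1)\Rightarrow(3)$. We deduce it from the next theorem, in which the target need not be the affinization and the morphism need not respect any grading.

\begin{thm}\label{t.split}
Let $X$ be a projective manifold and let $\psi\colon T^*X\to Z$ be a Poisson morphism to an affine symplectic variety. Then
\[
X\cong(F\times B)/\Gamma,
\]
where $F$ and $B$ are projective manifolds, $\Gamma$ is a finite group acting faithfully on $F$ and freely on $B$, the variety $\bP T_F$ is of Fano type, and
\[
2\dim F=\dim\overline{\psi(T^*X)}.
\]
If the subalgebra $\psi^*\cO(Z)\subset S(X)$ is graded, then it is contained in $S(F)^\Gamma$.
\end{thm}

For manifolds that cannot split, one symplectic subalgebra of positive dimension is therefore enough to force all the conditions of Theorem \ref{t.FL}.

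\begin{cor}\label{c.irred}
Let $X$ be a projective manifold of positive dimension. Assume that $X$ has Picard number one, or that it is simply connected and not a non-trivial product. The following are equivalent.
\begin{enumerate}
\item The variety $\bP T_X$ is of Fano type.
\item The scheme $\cZ_X$ is symplectic and is not a point.
\item There is a non-constant Poisson morphism from $T^*X$ to an affine symplectic variety.
\end{enumerate}
\end{cor}

In general there is a largest factor $F$. This gives a decomposition of every projective manifold, with no assumption on $S(X)$, and answers Question \ref{q.main}(2).

\begin{thm}\label{t.max}
Let $X$ be a projective manifold. Let $r$ be the largest dimension of a manifold $F$ such that $\bP T_F$ is of Fano type and some product $F\times B$ is a finite \'etale cover of $X$.
\begin{enumerate}
\item Such a manifold $F$ of dimension $r$ is unique up to isomorphism, and $X\cong(F\times B)/\Gamma$ for some $B$ and some finite group $\Gamma$ acting faithfully on $F$ and freely on $B$.
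\item The algebra $S(F)^\Gamma$ is the largest graded symplectic subalgebra of $S(X)$. Every symplectic subalgebra, graded or not, has dimension at most $2r$.
\item The cone $\cZ_F$ determines $F$ up to finitely many choices. As $X$ varies, only countably many isomorphism classes of manifolds $F$ occur.
\end{enumerate}
\end{thm}

\subsection{Outline of the proof}

A Poisson map to a symplectic manifold is a submersion with a flat connection; this is classical, see \cite{CW}. Our starting point is that, when the target has symplectic singularities, the projector defining the connection stays regular over the singular locus. It can therefore be restricted to the zero section of $T^*X$, where it splits $T_X$ into two foliations. The functions coming from $Z$ show that one of them has algebraic leaves. The local finiteness of the symplectic volume of $Z$ then shows that the projectivized tangent bundle of the leaf space is an orbifold of Fano type. Finally, Braun's theorem \cite{Bra} on fundamental groups produces the finite cover.

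The $2$-forms on $T^*X$ attached to endomorphisms of $T_X$, which appear in \S\,\ref{ss.split}, are familiar from bihamiltonian geometry \cite{Tur}. The use of Ehresmann's theorem for split tangent bundles follows \cite{Bea2,Hor}. The recent preprint \cite{OAI} shows that an integrable splitting of $T_X$ always comes from a splitting of the universal cover. We need a finite cover, and we do not use that result.

\subsection{Organization of the paper}

Section \ref{s.prelim} collects the results that we quote. Theorem \ref{t.split} is proved in Section \ref{s.split}. Section \ref{s.appl} contains the proofs of Theorem \ref{t.main}, Corollary \ref{c.irred} and Theorem \ref{t.max}, followed by examples.

\subsection{Conventions and notations}

The ground field is $\bC$, and varieties, manifolds and covers are connected. Projective bundles parametrize rank one quotients. The group $\bT=\bC^\times$ acts on $T^*X$ by scaling the fibres, and \emph{weight} refers to this action. Thus $H^0(X,\aS^pT_X)$ has weight $p$, and the canonical symplectic form has weight one.

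\section{Preliminaries}\label{s.prelim}

\subsection{Symplectic varieties}

\begin{prop}\label{p.symp}
Let $Z$ be an affine symplectic variety.
\begin{enumerate}
\item The variety $Z$ has canonical singularities, and its quotient by a finite group preserving $\omega_Z$ is symplectic \textup{\cite[Propositions 1.3 and 2.4]{Bea}}.
\item The normalization of an irreducible closed Poisson subvariety of $Z$ is symplectic for the induced bracket \textup{\cite[Theorems 2.3 and 2.5]{Kal}}.
\end{enumerate}
\end{prop}

A \emph{reflexive form} on a normal variety is a regular form on its smooth locus.

\begin{thm}\label{t.forms}
\leavevmode
\begin{enumerate}
\item Reflexive forms can be pulled back functorially along arbitrary morphisms of klt varieties. On smooth open sets mapped into the smooth locus of the target, this is the usual pull-back \textup{\cite[Theorem 5.2]{Keb}}.
\item A reflexive $1$-form on a log canonical variety extends to a regular form on any resolution \textup{\cite[Theorem 1.2]{GK}}.
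\end{enumerate}
\end{thm}

A \emph{$\bQ$-factorial terminalization} of $Z$ is a projective crepant birational morphism $Y\to Z$ with $Y$ terminal and $\bQ$-factorial. It exists for every quasi-projective variety with canonical singularities \cite[Corollary 1.4.3]{BCHM}. An affine symplectic variety is \emph{conical} if its coordinate ring is positively graded and its symplectic form is homogeneous of positive weight.

\begin{thm}\label{t.Nam}
\leavevmode
\begin{enumerate}
\item A conical symplectic variety has finitely many $\bQ$-factorial terminalizations. They are semismall, and the $\bT$-action lifts to each of them \textup{(\cite{Nam1}, \cite[\S\,2.2]{Los})}.
\item Up to $\bT$-equivariant isomorphism, there are finitely many conical symplectic varieties of given dimension whose coordinate ring is generated in weights at most a given number \textup{\cite{Nam2}}.
\end{enumerate}
\end{thm}

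\subsection{Varieties of Fano type}\label{ss.Fano}

A normal projective variety $P$ is \emph{of Fano type} if it carries a klt pair $(P,\Theta)$ with $\Theta\geq0$ and $-(K_P+\Theta)$ ample. A manifold $F$ of Fano type has $H^i(F,\cO_F)=0$ for $i>0$ by Kawamata--Viehweg vanishing. It is rationally connected \cite{Zha}, hence simply connected.

We will use the following standard remark. Suppose that $\Delta,D\geq0$, that $(P,\Delta+D)$ is klt, that $K_P+\Delta+D\sim_\bQ0$, and that $D$ is $\bQ$-Cartier and big. Write $D\sim_\bQ A+D'$ with $A$ ample and $D'\geq0$, and put $\Theta=(1-\varepsilon)D+\varepsilon D'$ for a small rational $\varepsilon>0$. Then $(P,\Delta+\Theta)$ is klt and $-(K_P+\Delta+\Theta)$ is ample.

\begin{thm}[{\cite[Theorem 2]{Bra}}]\label{t.Braun}
Let $(P,\Delta+\Theta)$ be a projective klt pair with $-(K_P+\Delta+\Theta)$ ample, where $\Theta\geq0$ and $\Delta=\sum(1-1/m_i)\Delta_i$ for integers $m_i\geq2$. Let $\gamma_i$ be a small loop around $\Delta_i$. Then the quotient of $\pi_1(P_{\reg}\setminus\Supp\Delta)$ by the normal subgroup generated by the $\gamma_i^{m_i}$ is finite.
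\end{thm}

\subsection{Foliations with algebraic leaves}

\begin{lem}\label{l.Reeb}
Let $M$ be a projective manifold and let $T_M=\cF\oplus\cG$ be a splitting into involutive subbundles. Assume that the general leaf $B$ of $\cG$ is algebraic. Then the leaves of $\cG$ are the set-theoretic fibres of a morphism $q\colon M\to Q$ onto a normal projective variety. Over an analytic neighbourhood of any point of $Q$, this morphism has the form
\begin{equation}\label{e.chart}
(V\times B)/G\longrightarrow V/G.
\end{equation}
Here $V$ is a ball, and $G$ is a finite group acting linearly and faithfully on $V$ and freely on $B$. The bundles $\cF$ and $\cG$ pull back to $T_V$ and $T_B$.
\end{lem}

\begin{proof}
We use the holomorphic Reeb stability theorem (\cite{Per}, \cite[\S\,2]{HV}). It says that all leaves of $\cG$ are compact with finite holonomy, and it gives $q$. It also says the following. If $G$ is the holonomy group of a leaf, acting on a small transversal ball $V$, then $V/G$ is open in $Q$, and its preimage in $M$ has an \'etale $G$-cover which is smooth and proper over $V$.

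On this cover $\cF$ is a flat holomorphic connection. By Ehresmann's theorem the cover is the product of $V$ with a fibre. These fibres are isomorphic to general leaves, and they are isomorphic to each other because $Q$ is connected. The group $G$ preserves both foliations, so it acts diagonally. It acts freely on $\{0\}\times B$, hence on $B$.
\end{proof}

Let $Q^\circ\subset Q$ be the Zariski open set of leaves with trivial holonomy. Over $Q^\circ$ the morphism $q$ is a flat bundle with fibre $B$, so it has a monodromy representation $\pi_1(Q^\circ)\to\Aut B$.

\subsection{Symmetric tensors on products and covers}\label{ss.tensors}

The K\"unneth formula gives an isomorphism of Poisson algebras $S(X_1\times X_2)=S(X_1)\otimes S(X_2)$. A finite \'etale cover $X'\to X$ gives an inclusion of Poisson algebras $S(X)\subset S(X')$. If the cover is Galois with group $\Gamma$, then $S(X)=S(X')^\Gamma$. By passing to a Galois closure, we see that $S(X')$ is always integral over $S(X)$. Since $S(X)$ is a graded domain, it has transcendence degree zero only if $S(X)=\bC$. So the condition $S(X)=\bC$ is invariant under finite \'etale covers.

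\section{Poisson morphisms to symplectic varieties}\label{s.split}

In this section we prove Theorem \ref{t.split}. Put $U=T^*X$ and $n=\dim X$, and let $\omega$ be the symplectic form of $U$.

The closure of $\psi(U)$ is a Poisson subvariety of $Z$, and $\psi$ lifts to its normalization. The normalization of a graded subalgebra of $S(X)$ is again graded. By Proposition \ref{p.symp}(2), we may therefore assume that $\psi$ is dominant. We regard $\cO(Z)$ as a subalgebra of $S(X)$ and write $\dim Z=2r$. There is nothing to prove if $r=0$, so we assume $r>0$.

\subsection{Splitting the tangent bundle}\label{ss.split}

By Theorem \ref{t.forms}(1), the pull-back $\eta=\psi^*\omega_Z$ is a regular $2$-form on all of $U$. It is closed, since this holds on a dense open set. Define an endomorphism $\Pi$ of $T_U$ by
\[
\omega(\Pi a,b)=\eta(a,b).
\]

\begin{lem}\label{l.proj}
The endomorphism $\Pi$ is a projector of rank $2r$ with involutive image and kernel. For every $f\in\cO(Z)$ we have $df\circ\Pi=df$.
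\end{lem}

\begin{proof}
The first assertion amounts to the identities
\begin{equation}\label{e.closed}
\begin{gathered}
\Pi^2=\Pi,\qquad \operatorname{tr}\Pi=2r,\\
(1-\Pi)[\Pi a,\Pi b]=0,\qquad \Pi[(1-\Pi)a,(1-\Pi)b]=0
\end{gathered}
\end{equation}
for local vector fields $a,b$. So it is enough to prove the lemma on the dense open set $\psi^{-1}(Z_{\reg})$.

For $f\in\cO(Z)$, let $H_f$ be the vector field on $U$ with $\omega(H_f,\cdot)=df$. Since $\psi$ is Poisson, $d\psi$ maps $H_f$ to the Hamiltonian vector field of $f$ on $Z_{\reg}$. Hence $\eta(H_f,\cdot)=df$, that is, $\Pi H_f=H_f$. The span $\cH$ of the $H_f$ maps onto $T_{Z_{\reg}}$, and $\Pi$ vanishes on $\ker d\psi$. Thus $T_U=\cH\oplus\ker d\psi$, and $\Pi$ is the projector onto $\cH$. Both summands are involutive, and $df$ vanishes on the second.
\end{proof}

For $0\neq f\in\cO(Z)$, let $\ini(f)\in S(X)$ be its non-zero homogeneous component of lowest weight.

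\begin{prop}\label{p.split}
There is a splitting $T_X=\cF\oplus\cG$ into involutive subbundles, with $\cF$ of rank $r$, which has the following property. Let $(x,y)$ be local analytic coordinates such that $\cF=\langle\partial_{x_i}\rangle$ and $\cG=\langle\partial_{y_j}\rangle$, and let $(u,v)$ be the dual coordinates on the fibres of $U$. Then
\begin{enumerate}
\item $\eta=\sum_{i=1}^r du_i\wedge dx_i+(\text{terms of weight at least }2)$;
\item for every $0\neq f\in\cO(Z)$, the function $\ini(f)$ depends only on $(x,u)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\eta=\sum_{k\geq0}\eta_k$ according to weight. The form $\eta_0$ is the pull-back of the restriction of $\eta$ to the zero section. Since $Z$ is affine, $\psi$ maps the zero section to a point. The functoriality in Theorem \ref{t.forms}(1) gives $\eta_0=0$.

Let $\mu_t$ be the action of $t\in\bT$ on $U$, and put $\Pi_t=\mu_t^*\Pi$. As $\omega$ has weight one,
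\[
\omega(\Pi_ta,b)=(\eta_1+t\eta_2+t^2\eta_3+\cdots)(a,b).
\]
So $\Pi_t$ is a polynomial in $t$. Its value $\Pi_0$ at $t=0$ corresponds to $\eta_1$ and still satisfies \eqref{e.closed}.

Take any local coordinates $z_i$ on $X$, with dual coordinates $w_i$, so that $\omega=\sum dw_i\wedge dz_i$. A $2$-form of weight one has the shape
\[
\eta_1=\sum a_{ij}(z)\,dw_i\wedge dz_j+\sum c_{ijk}(z)\,w_i\,dz_j\wedge dz_k.
\]
Along the zero section we have $T_U=T_X\oplus\Omega_X$. The formula shows that $\Pi_0$ preserves the two summands. It acts on $T_X$ by the endomorphism $N$ with matrix $(a_{ij})$, and on $\Omega_X$ by the transpose of $N$. Hence $N$ is a projector of rank $r$. Put $\cF=\operatorname{im}N$ and $\cG=\ker N$. These subbundles are the intersections of the involutive distributions $\operatorname{im}\Pi_0$ and $\ker\Pi_0$ with the tangent bundle of the zero section. So they are involutive.

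The form $\eta_1$ is closed and has weight one. Cartan's formula for the Euler vector field gives
\[
\eta_1=d\Bigl(\sum a_{ij}(z)\,w_i\,dz_j\Bigr).
\]
In the coordinates $(x,y)$ the matrix of $N$ is $\operatorname{diag}(1,\dots,1,0,\dots,0)$, and (1) follows.

If $\ini(f)$ has weight $k$, then $t^{-k}\mu_t^*f$ tends to $\ini(f)$ as $t\to0$. Lemma \ref{l.proj} gives $d\ini(f)\circ\Pi_0=d\ini(f)$ in the limit. By (1), the kernel of $\Pi_0$ is spanned by the $\partial_{y_j}$ and the $\partial_{v_j}$. This proves (2).
\end{proof}

\subsection{Algebraicity of the leaves}

Let $E\subset U$ be the annihilator of $\cG$, given locally by $v=0$. It is the total space of $\cF^*$. The projection $U\to E$ identifies
\[
\cO(E)=\bigoplus_{p\geq0}H^0(X,\aS^p\cF)
\]
with a subalgebra of $S(X)$. By Proposition \ref{p.split}(2), this subalgebra contains all the $\ini(f)$.

\begin{prop}\label{p.alg}
The restriction $\psi|_E\colon E\to Z$ is dominant, and the general leaf of $\cG$ is algebraic.
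\end{prop}

\begin{proof}
If $0\neq f\in\cO(Z)$, then $\ini(f)|_E\neq0$, and so $f|_E\neq0$. This proves the first assertion.

Let $I\subset\cO(E)$ be the algebra generated by the $\ini(f)$. We claim that its transcendence degree is at least $2r$. The field $\bC(U)$ is generated by homogeneous elements, so it has a transcendence basis $b_1,\dots,b_k$ over the fraction field of $I$ consisting of such elements. Suppose that $\sum_\alpha f_\alpha b^\alp=0$ with $f_\alpha\in\cO(Z)$ not all zero, where $b^\alp=b_1^{\alpha_1}\cdots b_k^{\alpha_k}$. The terms of lowest weight give a non-trivial relation whose coefficients are some of the $\ini(f_\alpha)$, which is impossible. So the $b_i$ are algebraically independent over $\cO(Z)$. Thus $k\leq2n-2r$, as claimed.

Choose algebraically independent elements $g_1,\dots,g_{2r}\in I$. Locally they are functions of the $2r$ variables $(x,u)$. Near a general point of $E$, the fibre of $(g_1,\dots,g_{2r})\colon E\to\bA^{2r}$ is therefore given by keeping $(x,u)$ constant. This fibre is algebraic, and its germ projects isomorphically onto the germ of a leaf of $\cG$. So that leaf is algebraic.
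\end{proof}

We can now apply Lemma \ref{l.Reeb} to $X$. We obtain the leaf space $q\colon X\to Q$, of dimension $r$, the general leaf $B$, the charts \eqref{e.chart}, and the monodromy
\[
\rho\colon\pi_1(Q^\circ)\longrightarrow\Aut B.
\]
Over a chart $V/G$ we have
\[
E=(T^*V\times B)/G,\qquad \bP\cF=(\bP T_V\times B)/G.
\]
Since $B$ is compact, every element of $\cO(E)$ comes from a $G$-invariant function on $T^*V$. In particular $\psi|_E$ descends to a holomorphic map $\psi_V\colon T^*V\to Z$ on each chart, and to a morphism $T^*Q^\circ\to Z$. The latter is dominant by Proposition \ref{p.alg}, so it is generically finite, say of degree $d$.

The changes of chart preserve $\cF$ and $\cG$, so locally they are products of maps. Hence the two product foliations on the spaces $\bP T_V\times B$ glue to a splitting of the tangent bundle of $\bP\cF$. The second foliation has compact, hence algebraic, leaves. Lemma \ref{l.Reeb} gives its leaf space
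\[
\bP\cF\longrightarrow P.
\]
It is a normal projective variety of dimension $2r-1$, covered by the open sets $\bP T_V/G$.

Let $\Delta=\sum(1-1/m_i)\Delta_i$ be the branch divisor on $P$ of the maps $\bP T_V\to\bP T_V/G$, where the $m_i$ are the ramification indices. If $m$ is divisible by the orders of all the groups $G$, then $\cO_{\bP\cF}(m)$ descends to a line bundle on $P$. We write its class as $m\zeta$. The canonical isomorphisms $K_{\bP T_V}\cong\cO(-r)$ give
\begin{equation}\label{e.can}
K_P+\Delta\sim_\bQ-r\zeta.
\end{equation}
For such $m$ we have $H^0(P,m\zeta)=H^0(X,\aS^m\cF)$. Since $\cO(E)$ contains $2r$ algebraically independent elements, $\zeta$ is big.

\subsection{A volume estimate}

\begin{prop}\label{p.klt}
There are an integer $m>r$, divisible by the orders of all the groups $G$, and a divisor $D\in|m\zeta|$ such that $(P,\Delta+\frac rmD)$ is klt.
\end{prop}

\begin{proof}
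Let $\omega_V$ be the canonical symplectic form of $T^*V$. On $T^*V\times B$, the form $\eta|_E$ is generically the pull-back of $\psi_V^*\omega_Z$. So it comes from a holomorphic form $\eta_V$ on $T^*V$. By Proposition \ref{p.split}(1), the weight one part of $\eta_V$ is $\omega_V$. Hence
\[
\eta_V^r=(1+g)\,\omega_V^r,
\]
where $g$ vanishes on the zero section. The function $1+g$ is the ratio of the algebraic forms $(\eta|_E)^r$ and $(\eta_1|_E)^r$. Thus $g$ does not depend on the chart and belongs to $\cO(E)$.

Let $f_1,\dots,f_l$ generate $\cO(Z)$. Let $h_1,\dots,h_k\in\cO(E)$ be all the non-zero homogeneous components of positive weight of $g,f_1|_E,\dots,f_l|_E$. Choose $m>r$ divisible by their weights and by the orders of the groups $G$. Let $s_i\in H^0(X,\aS^m\cF)$ be the power of $h_i$ of weight $m$. For $\varepsilon>0$ put
\[
\Omega=\Bigl\{\sum_i|s_i|^2<\varepsilon\Bigr\}\subset T^*V.
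\]
If $\varepsilon$ is small, then $|1+g|\geq1/2$ on $\Omega$. The $f_j$ are bounded on $\Omega$, because their components of weight zero are constants. So $\psi_V(\Omega)$ lies in a compact subset $K$ of $Z$.

For a holomorphic form $\sigma$ of top degree, write $|\sigma|^2$ for the associated measure. Outside a set of measure zero, $\psi_V$ is at most $d|G|$-to-one. Therefore
\begin{equation}\label{e.vol}
\int_\Omega|\omega_V^r|^2\leq4\int_\Omega|\eta_V^r|^2\leq4d\,|G|\int_{K\cap Z_{\reg}}|\omega_Z^r|^2<\infty.
\end{equation}
The last integral is finite because $\omega_Z$ extends to a resolution of $Z$, on which the preimage of $K$ is compact.

Write $u=\lambda\cdot(1,u')$, so that $(x,u')$ are coordinates on a standard open subset of $\bP T_V$. Put $\Sigma(x,u')=\sum_i|s_i(x,1,u')|^2$. Then $\Omega$ is given by $|\lambda|^{2m}\Sigma<\varepsilon$. Up to a constant, $|\omega_V^r|^2$ is $|\lambda|^{2r-2}$ times Lebesgue measure in $(x,u',\lambda)$. Integration over $\lambda$ gives a positive constant times $\Sigma^{-r/m}$. By \eqref{e.vol}, this function is integrable. The same holds on the other standard open subsets.

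Let $\mathfrak b$ be the base ideal of the sections $s_i$ of $\cO_{\bP\cF}(m)$. We have shown that the multiplier ideal $\mathcal J(\mathfrak b^{r/m})$ on $\bP\cF$ is trivial \cite[\S\,9.3.D]{Laz}. Let $s$ be a general linear combination of the $s_i$. Since $r/m<1$, the pair $(\bP\cF,\frac rm\operatorname{div}(s))$ is klt \cite[Proposition 9.2.26]{Laz}. Hence so is $(\bP T_V,\frac rm\operatorname{div}(s))$ on each chart. Let $D\in|m\zeta|$ be the divisor defined by $s$. The last pair is the crepant pull-back of $(P,\Delta+\frac rmD)$ under the finite map $\bP T_V\to\bP T_V/G$. The result follows from \cite[Proposition 5.20]{KM}.
\end{proof}

\subsection{Proof of Theorem \ref{t.split}}

We first show that $\rho$ has finite image. Let $P^\circ\subset P$ be the set of leaves in $\bP\cF$ with trivial holonomy. By purity of the branch locus,
\[
P^\circ=P_{\reg}\setminus\Supp\Delta.
\]
Over $P^\circ$ the morphism $\bP\cF\to P$ is a flat bundle with fibre $B$. Let $\rho'$ be its monodromy. The charts show that $\rho'(\gamma_i)^{m_i}=1$ for a small loop $\gamma_i$ around $\Delta_i$. By \eqref{e.can}, Proposition \ref{p.klt}, the bigness of $\zeta$ and the remark in \S\,\ref{ss.Fano}, Theorem \ref{t.Braun} applies to $(P,\Delta)$. So $\rho'$ has finite image.

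On the open subset $\bP T_{Q^\circ}\subset P^\circ$, this flat bundle is the pull-back of $q^{-1}(Q^\circ)\to Q^\circ$. As $\pi_1(\bP T_{Q^\circ})=\pi_1(Q^\circ)$, the image $\Gamma$ of $\rho$ is finite too.

Let $F^\circ\to Q^\circ$ be the Galois cover with group $\Gamma$ defined by $\rho$, and let $F$ be the normalization of $Q$ in $F^\circ$. On a chart \eqref{e.chart}, the local monodromy is the action of $G$ on $B$. This action is free, hence faithful. So the preimage of $V/G$ in $F$ is a disjoint union of copies of $V$, and $F$ is a projective manifold of dimension $r$.

The flat bundle becomes trivial on $F^\circ$, which gives a map $F^\circ\times B\to X$. It extends to $F\times B\to X$, and the extension is given locally by $V\times B\to(V\times B)/G$. This is a finite \'etale Galois cover, and its group $\Gamma$ acts diagonally and faithfully on $F$.

The induced map $\bP T_F\to P$ is finite and is given locally by $\bP T_V\to\bP T_V/G$. By \eqref{e.can} and Proposition \ref{p.klt}, the pull-back of $\frac rmD$ is a big klt boundary on $\bP T_F$ which is $\bQ$-linearly equivalent to $-K_{\bP T_F}$. Hence $\bP T_F$ is of Fano type, and so is $F$ by Theorem \ref{t.FL}. In particular $H^i(F,\cO_F)=0$ for $i>0$. By the holomorphic Lefschetz formula, every element of $\Gamma$ has a fixed point on $F$. Since $\Gamma$ acts freely on $F\times B$, it acts freely on $B$.

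Finally, $\cF$ pulls back to $T_F$ on $F\times B$, so $\cO(E)=S(F)^\Gamma$. If $\cO(Z)$ is graded, then it is spanned by the elements $\ini(f)$, and these lie in $\cO(E)$. \qed

\section{The symplectic part of $S(X)$}\label{s.appl}

\subsection{Proofs of Theorem \ref{t.main} and Corollary \ref{c.irred}}

\begin{proof}[Proof of Theorem \ref{t.main}]
Proposition \ref{p.symp}(1) gives $(1)\Rightarrow(2)$. Assume (2). The bracket defines a symplectic form $\omega_Z$ of weight one on the smooth locus of the normal variety $\cZ_X$. By Cartan's formula $\omega_Z=d\theta$, where $\theta$ is the contraction of $\omega_Z$ with the Euler vector field. By Theorem \ref{t.forms}(2), the form $\theta$ extends to any resolution. Hence so does $\omega_Z$, and (1) holds.

Assume (1), and apply Theorem \ref{t.split} to $\varphi_X$. We get $X\cong(F\times B)/\Gamma$ with $2\dim F=\dim\cZ_X$. The algebra $S(F)\otimes S(B)$ is integral over $S(X)$, so it has transcendence degree $2\dim F$. By Theorem \ref{t.FL}, this is already the transcendence degree of $S(F)$. Hence $S(B)=\bC$ and $S(X)=S(F)^\Gamma$. This proves (3) and the last assertion of the theorem.

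Assume (3). Since $F$ is simply connected, the Galois closure of $F\times B\to X$ has the form $F\times B'$, with $B'$ finite \'etale over $B$. By \S\,\ref{ss.tensors} we have $S(B')=\bC$, so $S(F\times B')=S(F)$. Thus $\cZ_X$ is the quotient of $\cZ_F$ by a finite group of Poisson automorphisms. It is symplectic by Theorem \ref{t.FL} and Proposition \ref{p.symp}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.irred}]
Theorem \ref{t.FL} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. Assume (3). By Theorem \ref{t.split}, the manifold $X$ is a fibre bundle over $B/\Gamma$ with fibre $F$, and $\dim F>0$. If $X$ has Picard number one, then $B/\Gamma$ is a point. If $X$ is simply connected, then $\Gamma$ is trivial and $X=F\times B$, so $B$ is a point by assumption. In both cases $X=F$.
\end{proof}

\subsection{The largest factor}

\begin{lem}\label{l.prod}
The variety $\bP T_{F_1\times F_2}$ is of Fano type if and only if $\bP T_{F_1}$ and $\bP T_{F_2}$ are.
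\end{lem}

\begin{proof}
We have $\varphi_{F_1\times F_2}=\varphi_{F_1}\times\varphi_{F_2}$, compatibly with the brackets. This map is birational if and only if both factors are. Its target is symplectic if and only if both $\cZ_{F_i}$ are, as one sees on a product of resolutions. Now apply Theorem \ref{t.FL}.
\end{proof}

\begin{lem}\label{l.compare}
Let $r$ be as in Theorem \ref{t.max}. Let $X'\to X$ be a finite \'etale cover with two decompositions $X'=F\times B=F'\times B'$, where $\bP T_F$ and $\bP T_{F'}$ are of Fano type and $\dim F=r$. Then $F'$ is a direct factor of $F$, and $S(F')\subset S(F)$ inside $S(X')$.
\end{lem}

\begin{proof}
Since $H^1(F,\cO_F)=0$, every line bundle on $F\times B$ is an exterior product. The section ring of a semi-ample line bundle on $F\times B$ is therefore a Segre product. It follows that every surjective morphism with connected fibres from $F\times B$ to a normal projective variety is the product of such morphisms on $F$ and on $B$.

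Apply this to the projections onto $F'$ and $B'$. We get $F'=F_1\times B_1$ and $B'=F_2\times B_2$, and the identity of $X'$ is the product of morphisms $F\to F_1\times F_2$ and $B\to B_1\times B_2$. Both must be isomorphisms.

By Lemma \ref{l.prod}, the variety $\bP T_{B_1}$ is of Fano type, and hence so is $\bP T_{F\times B_1}$. But $X'=(F\times B_1)\times B_2$, so $B_1$ is a point by the maximality of $r$. Thus $F'=F_1$ and $B'=F_2\times B$, which gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.max}(1) and (2)]
The manifolds $F$ in question are simply connected. So a decomposition $F\times B$ of a cover induces a decomposition, with the same factor $F$, of any further cover. We can thus compare any two decompositions on a common finite \'etale Galois cover of $X$. Lemma \ref{l.compare} then shows that $F$ is unique up to isomorphism.

Choose a Galois cover $X'=F\times B$ with $\dim F=r$, and let $\Lambda$ be its group. An element of $\Lambda$ carries this decomposition to another one of the same kind. By Lemma \ref{l.compare}, it preserves $S(F)$. Hence $S(F)^\Lambda$ is a symplectic subalgebra of $S(X)$ of dimension $2r$. Theorem \ref{t.split}, applied to this subalgebra, gives a presentation $X\cong(F\times B)/\Gamma$ with $\dim F=r$, possibly with a different $B$. This proves (1).

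For this presentation, $S(F)^\Gamma=S(F)\cap S(X)$ is a graded symplectic subalgebra of $S(X)$. Let $S'\subset S(X)$ be any symplectic subalgebra. Theorem \ref{t.split} gives a cover $F'\times B'$ with $\dim S'=2\dim F'\leq2r$. If $S'$ is graded, then on a common cover we have $S'\subset S(F')\subset S(F)$ by Theorem \ref{t.split} and Lemma \ref{l.compare}. Hence $S'\subset S(F)^\Gamma$.
\end{proof}

\subsection{Countability}

\begin{prop}\label{p.open}
Let $F$ be a projective manifold such that $\bP T_F$ is of Fano type. Then $\varphi_F$ factors through a $\bT$-equivariant open embedding of $T^*F$ in a $\bQ$-factorial terminalization $Y$ of $\cZ_F$.
\end{prop}

\begin{proof}
We may assume $\dim F>0$. Let $L$ be a very ample line bundle on $F$, and denote its pull-back to $T^*F$ by the same letter. The ring
\[
R=\bigoplus_{k\geq0}R_k,\qquad R_k=H^0(T^*F,L^k)=\bigoplus_{p\geq0}H^0(F,\aS^pT_F\otimes L^k),
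\]
is a multisection ring on $\bP T_F$. It is finitely generated by \cite[Corollary 1.3.2]{BCHM}. After replacing $L$ by a power, we may assume that $R$ is generated by $R_1$ over $R_0=S(F)$. Then $Y_0=\Proj R$ is normal and projective over $\cZ_F$.

For $0\neq s\in H^0(F,L)$, the open set $\{s\neq0\}\subset T^*F$ is affine, with coordinate ring $R_{(s)}$. So $T^*F$ is an open subset of $Y_0$. Its complement contains no prime divisor $C$. Otherwise, for $k\gg0$, some section of $\cO_{Y_0}(k)(C)$ would have a pole along $C$, although its restriction to $T^*F$ belongs to $R_k$.

The symplectic form of $\cZ_F$ therefore pulls back to a symplectic form on the smooth locus of $Y_0$. Hence $Y_0\to\cZ_F$ is crepant, and $Y_0$ has canonical singularities. A $\bQ$-factorial terminalization $Y\to Y_0$ is an isomorphism over the smooth open set $T^*F$, and it is also a $\bQ$-factorial terminalization of $\cZ_F$. The embedding $T^*F\subset Y$ is equivariant because it is so over a dense open subset of $\cZ_F$.
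\end{proof}

\begin{proof}[Proof of Theorem \ref{t.max}(3)]
In Proposition \ref{p.open}, the zero section is compact and is open in the fixed locus $Y^\bT$. So $F$ is a connected component of $Y^\bT$. By Theorem \ref{t.Nam}(1), the cone $\cZ_F$ leaves finitely many choices for $Y$, and hence for $F$. By Theorem \ref{t.Nam}(2), there are only countably many such cones.
\end{proof}

\begin{rem}
The central fibre of $Y\to\cZ_F$ contains $\varphi_F^{-1}(0)$ and has dimension at most $\dim F$ by semismallness. It is thus reducible whenever $T_F$ is not semi-ample. For the quintic del Pezzo threefold, this disagrees with the irreducibility asserted in \cite[\S\,6.4]{FL}. The argument there identifies the central fibre with the image of a divisor under a map that is only rational. We use no result of that section.
\end{rem}

\subsection{Examples}

\begin{example}\label{e.all}
Let $\bP T_F$ be of Fano type and let $\Gamma\subset\Aut F$ be finite. Every finite group is a quotient of the fundamental group of a curve of large genus. So $\Gamma$ acts freely on some curve $B$ of genus at least two. Then $S(B)=\bC$, and $X=(F\times B)/\Gamma$ satisfies $\cZ_X\cong\cZ_F/\Gamma$. Together with Theorem \ref{t.main}, this shows that the symplectic varieties of the form $\cZ_X$ are exactly these quotients.

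In dimension two we must have $F=\bP^1$ and $\cZ_F=\bC^2/\{\pm1\}$. The symplectic surfaces of the form $\cZ_X$ are therefore the Du Val singularities of types $A_{2k-1}$, $D_k$, $E_6$, $E_7$ and $E_8$; compare the ruled surfaces in \cite{BL}. Only $A_1$ occurs with $\varphi_X$ birational. In particular, the \'etale cover in Theorem \ref{t.main} cannot be omitted.
\end{example}

\begin{example}
In Theorem \ref{t.split}, it is not enough that $Z$ be smooth with a generically non-degenerate bracket. Let a Borel subgroup of $\mathrm{PGL}_2$, with Lie algebra $\mathfrak k$, act on $\bP^2=\operatorname{Sym}^2\bP^1$. It has an open orbit, so the moment map $T^*\bP^2\to\mathfrak k^*\cong\bA^2$ is dominant. This map is Poisson, and the bracket on $\mathfrak k^*$ degenerates only along a line. But $\bP^2$ has no \'etale cover with a one-dimensional factor.
\end{example}

\begin{thebibliography}{BCHM10}

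\bibitem[Bea00a]{Bea} A.~Beauville, \emph{Symplectic singularities}, Invent. Math. \textbf{139} (2000), 541--549.

\bibitem[Bea00b]{Bea2} A.~Beauville, \emph{Complex manifolds with split tangent bundle}, in: Complex analysis and algebraic geometry, de Gruyter, Berlin, 2000, 61--70.

\bibitem[BL24]{BL} A.~Beauville and J.~Liu, \emph{The algebra of symmetric tensors on smooth projective varieties}, Sci. China Math., published online 2024.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bra21]{Bra} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. \textbf{226} (2021), 845--896.

\bibitem[CW99]{CW} A.~Cannas da Silva and A.~Weinstein, \emph{Geometric models for noncommutative algebras}, Berkeley Math. Lecture Notes 10, Amer. Math. Soc., 1999.

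\bibitem[FL24]{FL} B.~Fu and J.~Liu, \emph{Symplectic singularities arising from algebras of symmetric tensors}, arXiv:2409.07264.

\bibitem[FL25]{FL2} B.~Fu and J.~Liu, \emph{The affine closure of cotangent bundles of horospherical spaces}, arXiv:2502.06383.

\bibitem[GK14]{GK} P.~Graf and S.~J.~Kov\'acs, \emph{An optimal extension theorem for $1$-forms and the Lipman--Zariski conjecture}, Doc. Math. \textbf{19} (2014), 815--830.

\bibitem[H\"or07]{Hor} A.~H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. \textbf{256} (2007), 465--479.

\bibitem[HV10]{HV} J.-M.~Hwang and E.~Viehweg, \emph{Characteristic foliation on a hypersurface of general type in a projective symplectic manifold}, Compos. Math. \textbf{146} (2010), 497--506.

\bibitem[Kal06]{Kal} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

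\bibitem[Keb13]{Keb} S.~Kebekus, \emph{Pull-back morphisms for reflexive differential forms}, Adv. Math. \textbf{245} (2013), 78--112.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kon26]{Kon} N.~Kononenko, \emph{Affinizations of cotangent bundles of reductive group compactifications}, arXiv:2612.34489.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Los17]{Los} I.~Losev, \emph{Derived equivalences for symplectic reflection algebras}, arXiv:1704.05144.

\bibitem[Nam15]{Nam1} Y.~Namikawa, \emph{Poisson deformations and birational geometry}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 339--359.

\bibitem[Nam16]{Nam2} Y.~Namikawa, \emph{A finiteness theorem on symplectic singularities}, Compos. Math. \textbf{152} (2016), 1225--1236.

\bibitem[OAI26]{OAI} OpenAI, \emph{Universal-cover splitting for compact K\"ahler manifolds}, preprint, September 2026, \texttt{github.com/openai/math}.

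\bibitem[Per01]{Per} J.~V.~Pereira, \emph{Global stability for holomorphic foliations on Kaehler manifolds}, Qual. Theory Dyn. Syst. \textbf{2} (2001), 381--384.

\bibitem[Tur92]{Tur} F.-J.~Turiel, \emph{Structures bihamiltoniennes sur le fibr\'e cotangent}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 1085--1088.

\bibitem[Zha06]{Zha} Q.~Zhang, \emph{Rational connectedness of log $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
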